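# Global dynamics of the multi-field tachyon-quintom model and the fate of the universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dark energy made of $n$ tachyons and $m$ phantom tachyons, all independent. For phantom potentials with an inverse square pole, we prove that every expanding solution ends in a big rip and approaches one of $2^m-1$ explicit power-law states. Exactly $m$ of these are stable. Each is dominated by a single field, and together they attract almost all initial data. For phantom potentials proportional to $\eta^{-\alpha}$ we determine the fate of every solution for every $\alpha>0$, with transitions at $\alpha=1,2,4$. For initially frozen fields we identify the field that finally dominates. We also prove, for a class of potentials that includes the inverse square, that such fields take $w$ across $-1$ at most once, and only from above.

## 1. Introduction

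Einstein introduced the cosmological constant to keep the universe static. It returned as the simplest form of dark energy when supernovae showed that the expansion accelerates [1]. If dark energy is dynamical, its equation of state parameter $w$ decides how the expansion ends. Recent fits that include DESI data favour $w<-1$ in the past and $w>-1$ today [2], so the direction in which a model can cross $w=-1$ also matters.

The rolling tachyon [3] has $-1\le w<0$. Phantom fields [4], among them the phantom tachyon [5], have $w\le-1$ and can produce future singularities [6] or a little rip [7]. For one phantom field with a quadratic kinetic term, the dependence of the fate on the potential was studied in [8]. Fang and Lu [9] found the critical points of one phantom tachyon, with their linear stability, for a wide class of potentials.

Quintom models [10] combine both kinds of field. For quadratic kinetic terms, monotone functions were constructed in [11] and the direction of crossing was examined in [12–14]. Shi, Piao and Qiao [15] introduced the model with one tachyon and one phantom tachyon. For inverse square potentials they found a unique linearly stable critical point and exhibited a crossing numerically. Mughal and Ahmad [16] reached the same conclusions in a multi-field version. Their action depends only on $\sum\xi_i$ and $\sum\eta_i$, so it still has two dynamical fields. Independent tachyons were treated by Guo and Zhang [17]. Tsujikawa [18] found the multi-field critical points of general scaling Lagrangians. From a reduction to one effective field he concluded that adding phantom fields moves $w$ towards $-1$.

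These studies of tachyon models rest on linearization and numerical examples. We keep all fields independent and prove three global results which, to our knowledge, are new.

1. Every solution converges to a power-law state, and there are $m$ attractors (Theorem 1). For $m=1$, the stable point of [15, 16] attracts every expanding solution. For $m\ge2$ uniqueness fails, and the states in which several phantom tachyons share the energy are saddles.
2. Inverse power-law potentials lead to five different fates, fixed by the exponent alone (Theorem 2).
3. For initially frozen fields and log-convex potentials, a crossing from below cannot occur before the total equation of state has fallen under $-2$. For inverse square potentials it cannot occur at all, and we give an exact criterion for a crossing from above (Theorem 3).

Section 2 sets up the equations. Section 3 lists the critical points and their eigenvalues and proves the theorems. Section 4 discusses the consequences.

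## 2. Mathematical development of the model

We set $M_{Pl}=1$ and take $n\ge0$, $m\ge1$ and

$$
\mathcal S=\int d^4x\sqrt{-g}\,\Big[\frac R2-\sum_{i=1}^nV_i(\xi_i)\sqrt{1+(\partial\xi_i)^2}-\sum_{j=1}^mU_j(\eta_j)\sqrt{1-(\partial\eta_j)^2}+\mathcal L_m\Big].\tag{1}
$$

The potentials are smooth and positive, and $dU_j/d\eta_j<0$. The background is flat FLRW. Matter consists of finitely many fluids, possibly none, with $\rho_\ell\propto a^{-3\gamma_\ell}$ and $0<\gamma_\ell\le2$. Negative spatial curvature and Bianchi I shear enter the equations as fluids with $\gamma=2/3$ and $\gamma=2$, so those cases are covered too. A *solution* always has $H>0$ and $|\dot\xi_i|<1$, and is continued to its maximal time $t_s\le\infty$.

Write

$$
v_i=\dot\xi_i,\quad u_j=-\dot\eta_j,\quad q_j=u_j^2,\quad f_i=-\frac{d\ln V_i}{d\xi_i},\quad g_j=-\frac{d\ln U_j}{d\eta_j}>0 .
$$

The densities and pressures are

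$$
\rho_{\xi_i}=\frac{V_i}{\sqrt{1-v_i^2}},\quad p_{\xi_i}=-(1-v_i^2)\rho_{\xi_i},\qquad
\rho_{\eta_j}=\frac{U_j}{\sqrt{1+q_j}},\quad p_{\eta_j}=-(1+q_j)\rho_{\eta_j}.\tag{2}
$$

With $\rho$ the total density, the equations of motion are

$$
\dot v_i=(1-v_i^2)(f_i-3Hv_i),\qquad \dot u_j=(1+q_j)(g_j-3Hu_j),\qquad 3H^2=\rho.\tag{3}
$$

A prime denotes $d/dN$, where $N=\ln a$. Equations (2) and (3) give

$$
\rho_{\xi_i}'=-3v_i^2\rho_{\xi_i},\qquad \rho_{\eta_j}'=3q_j\rho_{\eta_j}.\tag{4}
$$

Put $\rho_\eta=\sum_j\rho_{\eta_j}$, $K_\xi=\sum_iv_i^2\rho_{\xi_i}$ and $K_\eta=\sum_jq_j\rho_{\eta_j}$. We use the dimensionless quantities

$$
\Omega_j=\frac{\rho_{\eta_j}}\rho,\quad \Omega_\eta=\sum_j\Omega_j,\quad \bar q=\sum_j\Omega_jq_j,\quad E=\frac{K_\xi+\sum_\ell\gamma_\ell\rho_\ell}{\rho}\in[0,2].
$$

If $\rho_{DE}$ is the density of all the fields together, then

$$
1+w=\frac{K_\xi-K_\eta}{\rho_{DE}},\qquad Q:=-(1+w_{\rm tot})=\frac{2H'}{3H}=\bar q-E.\tag{5}
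$$

Define $\Lambda_j(\eta_j)=g_j^2/(3U_j)$ and $s_j=g_j/(3H)$. The phantom sector obeys

$$
u_j'=3(1+q_j)(s_j-u_j),\qquad \Omega_j'=3\Omega_j(q_j-Q),\qquad s_j=\sqrt{\Lambda_j\Omega_j}\,(1+q_j)^{1/4}.\tag{6}
$$

In terms of the increasing, unbounded function $h(q)=q/\sqrt{1+q}$,

$$
s_j^2-u_j^2=\sqrt{1+q_j}\,\big[\Lambda_j\Omega_j-h(q_j)\big].\tag{7}
$$

We shall refer to two conditions on the potentials.

* **(T)** Each $V_i$ is defined on $\mathbb R$, or on $(0,\infty)$ with $V_i\to\infty$ at $0$.
* **(P)** $U_j=\chi_j^{-2}$ on $(0,\infty)$, where $\chi_j$ is smooth with positive derivative on $[0,\infty)$ and $\chi_j(0)=0$.

Under (P), $\Lambda_j=\frac43(d\chi_j/d\eta_j)^2$, and we set $\lambda_j=\Lambda_j(0)$. The potential $U_j=M_j^2\eta_j^{-2}$ has $\Lambda_j\equiv\lambda_j=4/(3M_j^2)$, which is the parameter used in [16].

We call a solution *thawing* if a fluid is present and, as $a\to0$, all field velocities tend to zero and the fields tend to points $\xi_i^0,\eta_j^0$ of their domains. Then $H\sim Ca^{-3\gamma_*/2}$ with $\gamma_*=\max\gamma_\ell$, and we place the big bang at $t=0$.

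Such solutions exist for all $\xi_i^0,\eta_j^0$. Indeed, put $b=a^\epsilon$ with $\epsilon>0$ small, so that $1/H$ extends to a $C^1$ function even in $b$. The point $(\xi,\eta,v,u,b)=(\xi^0,\eta^0,0,0,0)$ is an equilibrium of the flow in $N$. Its only positive eigenvalue is $\epsilon$, with eigenvector along $b$, and its unstable manifold gives the solution.

## 3. Stability and evolution of the model

### 3.1 Critical points and eigenvalues

Assume (T) and (P). For a non-empty set $S\subset\{1,\dots,m\}$ define

$$
\frac1{\lambda_S}=\sum_{j\in S}\frac1{\lambda_j},\qquad q_S=\frac{\lambda_S}2\Big(\lambda_S+\sqrt{\lambda_S^2+4}\Big),\tag{8}
$$

so that $h(q_S)=\lambda_S$. The sum rule for $\lambda_S$ is of the type found in [17, 18]. We call the tachyons, and the phantom fields outside $S$, *spectators*.

For $j\in S$ we replace the $\eta_j$ by $z=(\sum_{j\in S}\rho_{\eta_j})^{-1/2}$ and $\omega_j=z^2\rho_{\eta_j}$, where $\sum_S\omega_j=1$. Let $\hat\rho$ be the density of the spectators and the fluids. Then

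$$
\chi_j(\eta_j)=\frac{z}{\sqrt{\omega_j}\,(1+q_j)^{1/4}},\qquad \frac1H=\frac{\sqrt3\,z}{\sqrt{1+z^2\hat\rho}},\qquad \Omega_j=\frac{\omega_j}{1+z^2\hat\rho},
$$

$$
z'=-\frac32z\sum_{k\in S}\omega_kq_k,\qquad \omega_j'=3\omega_j\Big(q_j-\sum_{k\in S}\omega_kq_k\Big).\tag{9}
$$

Add the equations for the $u_j$ with $j\in S$, for the positions and velocities of the spectators, and for the $\rho_\ell$. The result is an autonomous system in $N$ that extends smoothly through $z=0$. There it has the family $P_S$ of critical points in Table 1, parametrized by the positions of the spectators.

**Table 1.** The critical points $P_S$, at which $z=\rho_\ell=0$ and $w=-1-q_S$.

| Field | Position | Velocity | Density fraction |
|---|---|---|---|
| $\eta_j$, $j\in S$ | $0$ | $u_j=\sqrt{q_S}$ | $\lambda_S/\lambda_j$ |
| spectator | arbitrary | $0$ | $0$ |

The linearization at $P_S$ is block triangular. First, $\delta z'=-\frac32q_S\,\delta z$ and $\delta\rho_\ell'=-3\gamma_\ell\,\delta\rho_\ell$. When these perturbations vanish, each spectator contributes the eigenvalues $0$ and $-3$. For $j\in S$ put $\sigma_j=\delta\omega_j/\omega_j$, $\beta_j=\delta u_j/u_j$ and $\bar\beta=\sum_S\omega_j\beta_j$. Then $\sum_S\omega_j\sigma_j=0$, and (6) and (9) give

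$$
\sigma_j'=6q_S(\beta_j-\bar\beta),\qquad \beta_j'=\tfrac32(1+q_S)\sigma_j-\tfrac32(2+q_S)\beta_j .
$$

Hence $\bar\beta'=-\frac32(2+q_S)\bar\beta$. Each of the $|S|-1$ independent pairs $(\sigma_j,\beta_j-\bar\beta)$ has the eigenvalues

$$
\mu_\pm=\tfrac34\Big[-(2+q_S)\pm\sqrt{4+20q_S+17q_S^2}\Big],\qquad \mu_-<0<\mu_+ .\tag{10}
$$

**Table 2.** The eigenvalues at $P_S$.

| Eigenvalue | Multiplicity |
|---|---|
| $-\frac32q_S$ and $-\frac32(2+q_S)$ | one each |
| $-3\gamma_\ell$ | one per fluid |
| $-3$ and $0$ | one each per spectator |
| $\mu_-$ and $\mu_+$ | $\lvert S\rvert-1$ each |

The zero modes are tangent to $P_S$. Thus $P_S$ is stable for $|S|=1$ and is a saddle otherwise. The growing modes transfer energy between the phantom fields, so a reduction to one effective field does not detect them.

### 3.2 Bounds and a monotone function

**Lemma 1.** *Assume (T), and let each $U_j$ be defined on $(0,\infty)$ with $U_j\to\infty$ at $0$. Along any solution on $[t_0,t_s)$:*

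1. *$H\ge H_{\min}>0$, and $\Omega_\eta$ is non-decreasing.*
2. *Each $u_j$ is eventually positive, or satisfies $-Ce^{-3N}\le u_j\le0$ throughout. Each $\eta_j$ is bounded above and eventually monotone.*
3. *On bounded intervals of $t$, each $(\xi_i,v_i)$ stays in a compact subset of its domain.*
4. *If $N$ is bounded, then $t_s<\infty$ and some $\eta_j\to0$.*
5. *If all $\Lambda_j$ are bounded near $0$, then all $u_j$ are bounded and $N\to\infty$.*

*Proof.* (1) By (4), $\rho_\eta$ is non-decreasing and $\rho-\rho_\eta$ is non-increasing.

(2) By (6), $u_j'>-3u_j$ whenever $u_j\le0$. So a positive $u_j$ stays positive, and a negative one is $O(e^{-3N})$. Now use $\eta_j'=-u_j/H$.

(3) The bounds $|\dot\xi_i|<1$ and $V_i\le\rho_{\xi_i}(t_0)$ confine $\xi_i$ to a compact set. Then $1-v_i^2=V_i^2/\rho_{\xi_i}^2$ is bounded away from zero.

(4) Part 1 gives $t_s<\infty$. If no $\eta_j$ tends to zero, the $g_j$ are bounded. So are the $u_j$, because $u_j$ decreases when it exceeds $g_j/(3H_{\min})$. The solution then stays in a compact set and extends past $t_s$, a contradiction.

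(5) By (6) and (7), a positive $u_j$ decreases when $h(q_j)$ exceeds the supremum of $\Lambda_j$ along the solution. So $u_j$ is bounded. If $N$ were bounded, (4) would bound $U_j=\rho_{\eta_j}\sqrt{1+q_j}$, contradicting part 4. ∎

The equation for $\Omega_j$ in (6) is a replicator equation with fitness $q_j$. For constant fitnesses, the mean fitness grows at a rate proportional to their variance, which is Fisher's theorem [19]. Here the $q_j$ evolve, and we compensate by defining

$$
F=\bar q-G,\qquad G=\sum_j\frac{\mathcal G(q_j)}{\Lambda_j},\qquad \mathcal G(q)=\int_0^qh(x)\,dx .\tag{11}
$$

Equations (5)–(7) give the exact identity

$$
F'=3\Delta+3E\bar q+\sum_jT_j-\sum_j\mathcal G(q_j)\Big(\frac1{\Lambda_j}\Big)',\tag{12}
$$

where

$$
\Delta=\sum_j\Omega_jq_j^2-\bar q^2=\sum_j\Omega_j(q_j-\bar q)^2+(1-\Omega_\eta)\bar q^2\ge0,\tag{13}
$$

$$
T_j=\Big(\Omega_j-\frac{h(q_j)}{\Lambda_j}\Big)q_j'=\frac{6\sqrt{1+q_j}}{\Lambda_j}\,u_j(s_j+u_j)(s_j-u_j)^2 .\tag{14}
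$$

In particular, $F$ is non-decreasing whenever all $u_j\ge0$ and all $\Lambda_j'\ge0$.

### 3.3 Global stability

**Theorem 1.** *Assume (T) and (P).*

*(a) Every solution converges to a point of $P_S$ for some non-empty $S$. It ends in a big rip: $t_s<\infty$, $a\to\infty$, and*

$$
w\to-1-q_S,\qquad (t_s-t)H\to\frac2{3q_S}.
$$

*(b) The initial data attracted to $P_S$ form a non-empty countable union of $C^1$ submanifolds of codimension $|S|-1$. The $m$ basins with $|S|=1$ are open, and their union is dense and has full measure.*

*Proof.* (a) By Lemma 1, $N\to\infty$. The variables $\eta_j$, $u_j$, $\sqrt{\Omega_j}$ are bounded and have bounded derivatives. Since $\Lambda_j$ is smooth and positive on $[0,\infty)$, the functions $\Delta$, $T_j$ and $u_j'$ are Lipschitz in $N$, and $F$ is bounded.

Each $\eta_j$ is bounded and eventually monotone. So $\Lambda_j$ has a limit $\Lambda_j^\infty>0$, and the last sum in (12) is absolutely integrable. By Lemma 1(2), each $T_j$ is either eventually non-negative or $O(e^{-3N})$. Integrating (12) therefore shows that $\Delta$ and all $T_j$ are integrable. An integrable Lipschitz function tends to zero, so $\Delta\to0$ and $T_j\to0$.

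By (14) and Lemma 1(2), it follows that $u_ju_j'\to0$. In fact $u_j'\to0$. Otherwise there would be arbitrarily late intervals of a fixed length $l$ on which $|u_j'|\ge\delta>0$. On these intervals $u_j$ would tend to zero uniformly while changing by at least $l\delta$, which is impossible.

Every limit point of $(\Omega_j,u_j)_{j\le m}$ thus satisfies

$$
u_j\ge0,\qquad h(q_j)=\Lambda_j^\infty\Omega_j,\qquad \Delta=0 .
$$

At such a point $S=\{j:\Omega_j>0\}$ is non-empty by Lemma 1(1), and so $\bar q>0$. By (13), $\Omega_\eta=1$ and $q_j=\bar q$ for $j\in S$. Hence $h(\bar q)\sum_S1/\Lambda_j^\infty=1$, and $S$ determines the point. The limit set is finite and connected, so it is a single point.

For $j\in S$, (4) gives $\rho_{\eta_j}\to\infty$. Hence $\eta_j\to0$, $\Lambda_j^\infty=\lambda_j$ and $Q\to q_S$. So $H$ grows exponentially in $N$, and $t_s-t_0=\int dN/H$ is finite. The limit of $(t_s-t)H$ follows from $d(1/H)/dt=-\frac32Q$, and that of $w$ from (5).

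It remains to treat the spectators. For $k\notin S$ we have $\Omega_k'/\Omega_k\to-3q_S$. By (6), $s_k$ and then $u_k$ decay exponentially. Thus $\rho_{\eta_k}$ is bounded and $\eta_k$ has a positive limit. Each $\xi_i$ converges inside its domain, by $|\dot\xi_i|<1$ and Lemma 1(3). In $v_i'=3(1-v_i^2)\big(f_i/(3H)-v_i\big)$, the factor $1-v_i^2$ is bounded away from zero and $f_i/H\to0$. So $v_i\to0$.

(b) We use the stable manifold theorem for a normally hyperbolic manifold $P$ of equilibria [20]. Suppose that the eigenvalue $0$ has multiplicity $\dim P$, that the other eigenvalues have non-zero real part, and that $d$ of these real parts are positive. Then each point of $P$ has a neighbourhood $O$ and lies on a $C^1$ submanifold $W$ of codimension $d$, tangent there to the centre-stable subspace. Forward orbits that remain in $O$ lie in $W$, and orbits starting on $W$ converge to points of $P$.

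By Table 2, this applies to $P_S$ with $d=|S|-1$. Cover $P_S$ by countably many sets $O$. The basin is the union of the preimages, under the integer-time maps of the flow, of the sets $W\cap\{z>0,\ \rho_\ell>0\}$.

These sets are non-empty. The unstable eigenvectors have $\delta z=\delta\rho_\ell=0$, so the map $(z,\rho_\ell)$ restricted to $W$ is a submersion at the equilibrium. For $|S|=1$ the basin is open, and for $|S|\ge2$ it has measure zero. Part (a) completes the proof. ∎

### 3.4 Other inverse powers and the dominant field

**Theorem 2.** *Assume (T), and let $U_j=M_j^2\eta_j^{-\alpha}$ with $\alpha>0$.*

*(a) Every solution has the fate shown in Table 3.*

*(b) On a thawing solution, $\eta_j\to0$ if and only if $\eta_j^0=\min_k\eta_k^0$. For $\alpha=2$ this determines the set $S$ of Theorem 1, independently of the $M_j$.*

**Table 3.** Limits as $t\to t_s$. The types are those of [6].

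| Exponent | $t_s$ | $a$ | $\rho$ | $w$ | Fate |
|---|---|---|---|---|---|
| $0<\alpha<1$ | finite | finite | finite | $-\infty$ | sudden singularity (II) |
| $1\le\alpha<2$ | finite | finite | $\infty$ | $-\infty$ | type III singularity |
| $\alpha=2$ | finite | $\infty$ | $\infty$ | $-1-q_S$ | power-law big rip (I) |
| $2<\alpha<4$ | finite | $\infty$ | $\infty$ | $-1$ | big rip (I) |
| $\alpha\ge4$ | $\infty$ | $\infty$ | $\infty$ | $-1$ | little rip |

*Proof.* Since $g_j=\alpha/\eta_j$, all phantom fields obey the same equation. For $D=\arctan u_j-\arctan u_k$ we have

$$
\dot D=\frac\alpha{\eta_j}-\frac\alpha{\eta_k}-3H(u_j-u_k).\tag{15}
$$

So $\dot D>0$ whenever $\eta_j\le\eta_k$ and $D<0$. Consequently, once $\eta_j<\eta_k$ and $u_j\ge u_k$, the gap $\eta_k-\eta_j$ never decreases. Two fields that meet with different velocities therefore never meet again. Two that meet with equal velocities coincide, by uniqueness. Hence one fixed field, which we label $*$, is the smallest from some time on.

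We claim that $\eta_*\to0$. If $N$ is bounded, this is Lemma 1(4). Suppose that $N\to\infty$ and $\eta_*$ has a positive limit. Then $H$ is bounded, because $\rho_{\eta_j}\le U_j$, so $s_*$ is bounded away from zero. By (6), $\liminf u_*>0$. Then (4) makes $\rho_{\eta_*}$ unbounded, a contradiction.

(a) The case $\alpha=2$ is Theorem 1.

*Let $\alpha<2$.* By (2) and (4), $\dot\rho_{\eta_j}\le3HU_j|\dot\eta_j|$. By Lemma 1(1), $H\le C\sqrt{\rho_\eta}$. Hence $\frac d{dt}\sqrt{\rho_\eta}\le C\sum_jU_j|\dot\eta_j|$. The $\eta_j$ are eventually monotone and have a common upper bound $L$, so

$$
H\le C\Big(1+\int_{\eta_*}^Lx^{-\alpha}dx\Big)=o\big(\eta_*^{-\alpha/2}\big).\tag{16}
$$

It follows that $s_*=\alpha/(3H\eta_*)\to\infty$. If $N\to\infty$, then (6) gives $u_*\ge1$ eventually. This implies $N\le C+\int H\,|d\eta_*|<\infty$ by (16), a contradiction. So $a$ and $t_s$ are finite.

The dark energy pressure is at most $-U_*$, while $\rho=o(U_*)$ by (16). Thus $w\to-\infty$. For $\alpha<1$, (16) bounds $\rho$, which converges because each of its components is monotone. For $\alpha\ge1$, suppose that $\rho_{\eta_*}$ were bounded. Then $u_*\to\infty$ by (2), so eventually $\dot\rho_{\eta_*}\ge H_{\min}U_*|\dot\eta_*|$. The integral of the right side diverges, a contradiction. Hence $\rho\to\infty$.

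*Let $\alpha>2$.* Now $\Lambda_j\propto\eta_j^{\alpha-2}$, so the $u_j$ are bounded and $N\to\infty$ by Lemma 1(5). Write $\asymp$ for two-sided bounds with positive constants. Then $H\asymp\eta_*^{-\alpha/2}$, $\Omega_\eta\to1$, and $s_j\le s_*\asymp\eta_*^{\alpha/2-1}\to0$. By (6) all $u_j\to0$, so $Q\to0$ and $w\to-1$. The ratio $Y_*=u_*/s_*$ satisfies

$$
Y_*'=3(1+q_*)(1-Y_*)+\tfrac32QY_*-3q_*/\alpha ,
$$

and therefore tends to $1$. Thus $-\dot\eta_*\asymp\eta_*^{\alpha/2-1}$. The time needed to reach zero is finite exactly when $\int_0^1x^{1-\alpha/2}dx<\infty$, that is, when $\alpha<4$.

(b) Let $\eta_j^0<\eta_k^0$, so that $\eta_j<\eta_k$ at early times. If $D<0$ at such a time, (15) would make $D$ still more negative in the past. This contradicts $D\to0$ as $t\to0$. So the gap never decreases, and $\eta_k$ stays away from zero.

If $\eta_j^0=\eta_k^0$, then near $t=0$ we have $\frac d{dt}|D|\le C|\eta_j-\eta_k|$ and $\frac d{dt}|\eta_j-\eta_k|\le C|D|$, because the friction term in (15) only reduces $|D|$. By Gronwall's inequality the two fields coincide. Since some field tends to zero, the claim follows. ∎

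### 3.5 Crossing of the phantom divide

In this subsection $n\ge1$ and all potentials have negative slope. For a potential $V(\phi)$ of either kind let $\Gamma=VV_{\phi\phi}/V_\phi^2$. Log-convexity means $\Gamma\ge1$. Exponentials have $\Gamma=1$, and $\phi^{-\alpha}$ has $\Gamma=1+1/\alpha$. By (5), $w>-1$ exactly when $K_\xi/K_\eta>1$.

**Theorem 3.** *Consider a thawing solution.*

*(a) Let all potentials have $\Gamma\ge1$. Then $(K_\xi/K_\eta)'<0$ for as long as $w_{\rm tot}\ge-2$ has held since the big bang. During that period $w=-1$ at most once, and $w'<0$ there.*

*(b) Let all potentials have $\Gamma\ge3/2$. Then $w=-1$ at most once in the entire history, and $w'<0$ there.*

*(c) In case (b), assume also the hypotheses of Theorem 1 or Theorem 2. Then the crossing occurs if and only if*

$$
\sum_iV_if_i^2>\sum_jU_jg_j^2\quad\text{at }(\xi^0,\eta^0).\tag{17}
$$

*Proof.* We treat both kinds of field together. For a tachyon put $(x,e,f)=(v_i,v_i^2,f_i)$, and for a phantom tachyon put $(x,e,f)=(u_j,-q_j,g_j)$. Let $\rho_\phi$ be the density of the field and $\kappa=\Gamma-1$. By (3) and (4),

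$$
\frac d{dt}\big(a^3\rho_\phi x\big)=a^3\rho_\phi(1-e)f>0 .
$$

Integrating from $t=0$ shows that $x>0$. It also shows that $x\sim fY/(3H)$ as $N\to-\infty$, where

$$
Y(N)=3\int_{-\infty}^Ne^{-3(N-\tilde N)}\frac{H(N)}{H(\tilde N)}\,d\tilde N,\qquad Y'=\tfrac32QY+3(1-Y).\tag{18}
$$

Define $B=f/(3Hx)$ and $c=(1-e)(2B-1)$. As $N\to-\infty$ we have $Q\to-\gamma_*$, both $Y$ and $1/B$ tend to $2/(2+\gamma_*)$, and $c\to1+\gamma_*$. From (3) and $f'/f=-3\kappa eB$ we obtain

$$
e'=6e(1-e)(B-1),\qquad \frac{B'}B=-\tfrac32Q-3\kappa eB-3(1-e)(B-1).\tag{19}
$$

It follows that $(\ln a^3\rho_\phi|e|)'=3c$. Therefore $(K_\xi/K_\eta)'<0$ whenever $c_i<c_j$ for every tachyon $i$ and every phantom tachyon $j$.

We shall twice use the following *sign rule*. Suppose that $X'=-kX+r$, where $X$ is bounded and $k$ has a positive limit as $N\to-\infty$. Then $X(N)=\int_{-\infty}^Nr(\tilde N)\exp(-\int_{\tilde N}^Nk)\,d\tilde N$. So if $r$ has one sign up to time $N$, then $X(N)$ has that sign.

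(a) Insert $2(1-e)B=c+1-e$ and $2(1-e)(B-1)=c-1+e$ in (19). This gives

$$
c'=\tfrac32(1+c)(1-c-Q)-3e\,\Pi,\qquad
\Pi=\frac{1-Q}2+(1-e)\Big[\big(2B-\tfrac32\big)^2+\tfrac14+2\kappa B^2\Big].\tag{20}
$$

We have $\Pi>0$ when $\kappa\ge0$ and $Q\le1$, and the latter means $w_{\rm tot}\ge-2$. Subtracting two copies of (20),

$$
(c_j-c_i)'=-\tfrac32(c_i+c_j+Q)(c_j-c_i)+3q_j\Pi_j+3v_i^2\Pi_i .
$$

Since $c_i+c_j+Q\to2+\gamma_*$ as $N\to-\infty$, the sign rule gives $c_j>c_i$. This proves (a).

(b) *Step 1: the ratio decreases while $Y<2$.* Since $Q\ge-2$, we have $H(N)/H(\tilde N)\ge e^{-3(N-\tilde N)}$ in (18), and hence $Y\ge\frac12$. By (18) and (19),

$$
\Big(\frac1B-Y\Big)'=-\Big[3(1-e)-\tfrac32Q\Big]\Big(\frac1B-Y\Big)+3e\,(Y-1+\kappa).
$$

For $\kappa\ge\frac12$ the last bracket is non-negative, so the sign rule gives $B_i\le1/Y\le B_j$. While $Y<2$ this implies

$$
c_i\le(1-v_i^2)(2/Y-1)<(1+q_j)(2/Y-1)\le c_j .
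$$

If $Y$ never reaches $2$, we are done. Otherwise let $N_2$ be the first time at which $Y=2$. It suffices to prove that $K_\xi<K_\eta$ for all $N\ge N_2$.

*Step 2: the state at $N_2$.* By (18), $Y(N_2)$ is a weighted average of $H(N_2)/H(\tilde N)$. So $\rho(N_2)\ge4\rho(\tilde N)$ for some $\tilde N<N_2$. The non-phantom density does not increase, and $\Omega_\eta$ does not decrease. Therefore

$$
K_\xi/\rho<1-\Omega_\eta\le\tfrac14\qquad(N\ge N_2).\tag{21}
$$

Also $Y'(N_2)\ge0$, so (18) gives $\bar q\ge Q\ge1$ at $N_2$. Let $N_1\le N_2$ be the first time at which $\bar q=1$.

*Step 3: $F(N_1)\ge\frac14$.* Put $\Phi=\bar q-\frac43G$ and $Y_j=1/B_j=u_j/s_j$. By (6), $h(q_j)/\Lambda_j=\Omega_jY_j^2$. Since $h(q)/\sqrt q$ increases, $\mathcal G(q)\le\frac23qh(q)$. Hence

$$
\tfrac32\Phi\ge\sum_j\Omega_jq_j\big(\tfrac32-\tfrac43Y_j^2\big).\tag{22}
$$

In particular $\Phi>0$ at early times, when all $Y_j<1$. Next, $(\ln\Lambda_j)'=(2\kappa_j-1)g_ju_j/H\ge0$. Differentiating as in (12) therefore gives

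$$
\Phi'\ge3\Delta+\sum_j\Omega_jq_j(1+q_j)\,\psi(Y_j),\qquad \psi(y)=(y-1)\Big(8y-\frac6y\Big).\tag{23}
$$

For all $y>0$,

$$
\psi(y)\ge-\tfrac1{12},\qquad \psi(y)+\tfrac32-\tfrac43y^2\ge\tfrac1{12}.\tag{24}
$$

To check this, put $y_0=\sqrt3/2$. The function $\psi$ is negative only on $(y_0,1)$, where

$$
|\psi|=8(1-y)(y-y_0)\frac{y+y_0}y\le4(1-y_0)^2<\tfrac1{12}.
$$

This proves the first inequality, and also the second for $y\le1$. For $y=1+d>1$ we have $\psi\ge d(2+8d)$, so the left side of the second is at least $\frac16-\frac23d+\frac{20}3d^2\ge\frac3{20}$.

Adding (22) and (23), and using (24) and (13), we find

$$
\Phi'+\tfrac32\Phi\ge3\Delta-\tfrac1{12}\sum_j\Omega_jq_j^2+\tfrac1{12}\bar q=\tfrac{35}{12}\Delta+\tfrac1{12}\bar q(1-\bar q)\ge0\qquad(N\le N_1).
$$

So $\Phi(N_1)\ge0$, and $F=\frac14\bar q+\frac34\Phi\ge\frac14$ at $N_1$.

*Step 4.* Since $u_j>0$ and $\Lambda_j'\ge0$, the function $F$ is non-decreasing by (12). For $N\ge N_2$, (21) now gives

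$$
K_\eta/\rho=\bar q\ge F\ge\tfrac14>K_\xi/\rho .
$$

This proves (b).

(c) Since $x\sim fY/(3H)$ for every field, the initial value of $K_\xi/K_\eta$ is the ratio of the two sides of (17). By the proof of (b), $K_\xi/K_\eta$ decreases strictly before $N_2$ and is below $1$ afterwards. By Theorems 1 and 2 it is below $1$ near $t_s$, because $\Gamma\ge3/2$ forces $\alpha\le2$ in Theorem 2. So it passes through $1$ exactly when it starts above $1$. ∎

The thawing hypothesis cannot be dropped. Take $n=m=1$, field values with $Vf^2>Ug^2$, and small positive $v,u$ with $K_\xi=K_\eta$. As $v\to0$, both values of $c$ are positive and $c_\xi/c_\eta\to\sqrt{Vf^2/(Ug^2)}>1$. Such a solution crosses $w=-1$ from below.

## 4. Final remarks and summary

For $n=m=1$ and inverse square potentials, $P_{\{1\}}$ corresponds to the stable point II of [16]. Theorem 1 turns its linear stability into convergence of every expanding solution. The conclusion holds for any tachyon potential satisfying (T), any phantom potential satisfying (P), and any mixture of the fluids considered. For $\lambda=1/3$ it gives $w\to-1-(1+\sqrt{37})/18\approx-1.393$, the value found in [15, 16].

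With several independent phantom fields, the final state depends on the initial data. Two fields with $\lambda_1=\lambda_2=1/3$ have a shared state with $w=-1-(1+\sqrt{145})/72\approx-1.181$. That state is a saddle, and almost every solution still ends with $w\approx-1.393$. Adding phantom tachyons therefore does not generically soften the rip by sharing the energy. For thawing solutions with inverse square potentials, the field that starts closest to its pole sets the final $w$, however small its initial density is.

Inverse powers with exponent below $2$ are suggested in [15, 16] as a way to avoid a large mass scale for the tachyon. Theorem 2 shows that the same choice for the phantom fields ends the expansion at a finite scale factor. Within this family of potentials, a singularity at finite time is avoided exactly when $\alpha\ge4$.

The observed expansion history has $w_{\rm tot}>-2$. By Theorem 3(a), no thawing solution with decreasing log-convex potentials can then have passed from $w<-1$ to $w>-1$, for any number of fields and any parameters. If the crossing suggested by [2] is confirmed, it will exclude this whole class, including all exponential and inverse power-law potentials.

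These results concern classical homogeneous solutions and do not address the quantum instability of phantom fields. We have not classified the fate when the phantom fields have different exponents. Nor have we decided whether the condition $w_{\rm tot}\ge-2$ is needed when $1\le\Gamma<3/2$.
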